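# Breakdown of weak chaos in two-dimensional disordered lattices with non-even nonlinearity powers

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study disordered Schrödinger and Klein-Gordon lattices with the nonlinearity $|\psi|^\sigma\psi$. The weak chaos exponent $\alpha=1/(1+2\sigma)$ in two dimensions rests on a resonance probability that vanishes with the density. We prove that this premise fails when $\sigma$ is not an even integer. For almost every disorder realization, all modes of an incoherent packet of $N$ normal modes are resonant at arbitrarily small density, once $N$ exceeds $2\sigma+7$ (Schrödinger) or $2\sigma+5$ (Klein-Gordon). These thresholds are sharp. Above them, empty modes heat as $t^{\gamma+o(1)}$ in the full nonlinear dynamics, up to times that diverge as a power of the inverse density. We determine $\gamma$ exactly, and it tends to the strong chaos value $1$ as $N$ grows. At strong disorder and for $\sigma\le2$, we also prove that the asymptotic growth exponent of the participation number cannot exceed $2/(1+\sigma)$.

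## Introduction

Disorder traps linear waves [1], while simulations show that nonlinearity lets them spread again [2,3]. Flach [4] described this spreading through a coupling $g\propto\rho^{\sigma/2}$ at density $\rho$ and a resonance probability $\mathcal P$. An empty mode next to the packet is heated at the rate $g^2\mathcal P^2$. Weak chaos means $\mathcal P\propto g$, and strong chaos means $\mathcal P\approx1$. In two dimensions (2-d) the second moment and the participation number should then grow as $t^\alpha$, with
$$\alpha=\frac1{1+2\sigma}\ \ \text{(weak chaos)},\qquad \alpha=\frac1{1+\sigma}\ \ \text{(strong chaos)}.\tag{1}$$
Weak chaos is expected to take over at low density for every $\sigma$. Laptyeva, Bodyfelt and Flach [5] found numerical support for Eq. (1) in 2-d. For $\sigma\le1$ they also found exponents between the two values, which their analysis of the packet surface did not explain. Deviations had appeared in chains as well [6].

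Later rigorous work concerns polynomial nonlinearities. It gives localization over very long times [7–9], and a packet maximum that decays more slowly than any power in chains without harmonic coupling [10]. These proofs use perturbation expansions of high order, which a non-even $\sigma$ does not allow. For such powers we know only numerical and heuristic studies of spreading, e.g. [5,6,11].

This letter treats non-even powers rigorously. The estimate $\mathcal P\propto g$ was obtained by counting resonances for $\sigma=2$ and was then carried over to other powers [4]. A non-polynomial force, however, has harmonics of all orders with slowly decaying weights. The idea that limited smoothness competes with the number of frequencies goes back to Chirikov [12]. We solve this competition exactly for the two lattices of [5], and we add a bound on spreading that holds at all times.

## Generalized models

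We work on $\mathbb Z^d$, with $d=2$ as the main case. Let
$$(H\psi)_x=\epsilon_x\psi_x-\sum_{|y-x|=1}\psi_y,$$
with independent $\epsilon_x$ uniform in $[-W/2,W/2]$. With $f(z)=|z|^\sigma z$ acting sitewise and $\sigma>0$, the generalized Schrödinger (gDNLS) and Klein-Gordon (gKG) lattices are
$$i\dot\psi=H\psi+\beta f(\psi),\qquad \ddot u=-Au-f(u),\quad A=1+\frac{H+2d}{W}.\tag{2}$$

We assume that $H$ almost surely has pure point spectrum. This holds at large $W$ in every dimension [13]. According to the preprint [14], it holds in 2-d for every $W>0$, which includes the value $W=10$ of [5].

Let $\phi_j$ be the real orthonormal normal modes (NMs), with eigenvalues $\lambda_j$. Write $\psi=\sqrt\rho\,v$ or $u=\sqrt\rho\,v$, and put $q_j=(\phi_j,v)$. Define

- for gDNLS: $\omega_j=\lambda_j$, $\;a_j=q_j$, $\;g=\beta\rho^{\sigma/2}$;
- for gKG: $\omega_j^2=1+(\lambda_j+2d)/W$, $\;a_j=\omega_jq_j+i\dot q_j$, $\;g=\rho^{\sigma/2}$.

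Both models become
$$i\dot a_j=\omega_ja_j+gF_j(a),\qquad F_j(a)=\sum_x\phi_j(x)f(v_x).\tag{3}$$

An *incoherent packet* occupies a set $\mathcal S$ of $N$ modes, $3\le N\le\infty$. Its initial amplitudes $a_i$, $i\in\mathcal S$, are independent centred circular Gaussian variables with positive, summable variances. All other modes start empty. Brackets $\langle\cdot\rangle$ average over these amplitudes at fixed disorder, and $\mathbb E$ averages over the disorder.

## Heating and spreading regimes

Under the phase rotations $a_i\mapsto e^{-i\theta_i}a_i$, the initial force $F_j$ splits into orthogonal harmonics proportional to $e^{-ik\cdot\theta}$. The integer vectors $k$ obey $\sum k_i=1$ for gDNLS, and $\sum k_i$ is odd for gKG. Let $w_j(k)$ be the mean square of harmonic $k$, and let $\Delta_k=k\cdot\omega-\omega_j$ be its detuning.

If $j\in\mathcal S$, the unit vector $k=e_j$ only shifts the frequency. We omit it from all sums and infima over $k$. Following [4], mode $j$ is *resonant* when the first-order correction from some harmonic exceeds the typical amplitude. In our units this means
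$$|g|>R_j:=\inf_k\frac{|\Delta_k|}{\sqrt{w_j(k)}}.$$
We call mode $j$ *driven* if the initial force $F_j$ is not identically zero. Finally, put
$$\begin{aligned}
&\text{gDNLS:}&& N_c=2\sigma+7,&&\gamma=1-\frac{2\sigma+5}{N-2},\\
&\text{gKG:}&& N_c=2\sigma+5,&&\gamma=1-\frac{2\sigma+4}{N-1},
\end{aligned}\tag{4}$$
with $\gamma=1$ for $N=\infty$. Thus $\gamma>0$ exactly when $N>N_c$.

**Theorem 1.** *Fix $\sigma>0$. For almost every disorder realization, the following holds for every incoherent packet.*

*(a) Let $\sigma$ not be an even integer, and let $N_c<N<\infty$. All modes in $\mathcal S$ and infinitely many modes outside it are driven. Every driven mode has $R_j=0$. For each driven $j\notin\mathcal S$, each $\delta>0$ and each $0<b<2/(4-\gamma)$, there is a $t_0$ independent of $g$ such that the solution of Eq. (3) obeys*
$$g^2t^{\gamma-\delta}\le\langle|a_j(t)|^2\rangle\le g^2t^{\gamma+\delta}\qquad\text{for }t_0\le t\le|g|^{-b}.\tag{5}$$

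*(b) Let $\sigma$ not be an even integer, and let $N=\infty$. The lower bound in (5) holds with $\gamma=1$ for every driven $j\notin\mathcal S$. If $\mathcal S$ omits only finitely many modes, all modes are driven.*

*(c) Let $N<N_c$, or let $\sigma$ be even and $N<\infty$. Then $R_j>0$ for all $j$. For $j\notin\mathcal S$ we have $\langle|a_j(t)|^2\rangle\le Cg^2$ when $1\le t\le|g|^{-1/2}$, with $C$ independent of $g$.*

In case (c) the fraction $\mathcal P$ of resonant packet modes vanishes as $g\to0$. In case (a) it equals one for every $g\ne0$.

The heating laws differ in the same way. Weak chaos would give an exterior population of order $g^2+g^4t$, which is $O(g^2)$ throughout the window in (5). The true population is larger by the factor $t^{\gamma+o(1)}$. For $N=\infty$ it reaches at least the strong chaos law $g^2t$, up to a factor $t^{o(1)}$.

The second result concerns arbitrary amplitudes and unbounded times. Let $z_x$ be the normalized norm density (gDNLS) or energy density (gKG), and define
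$$P_\sigma=\Big(\sum_xz_x^{1+\sigma/2}\Big)^{-2/\sigma}.$$
The usual participation number is $P=P_2$. Jensen's inequality gives $P\le P_\sigma$ for $\sigma\le2$.

**Theorem 2.** *Suppose that $\mathbb E\sum_j|\phi_j(x)\phi_j(y)|\le Ce^{-c|x-y|}$, as is the case for large $W$ [13]. Then almost surely, for all $\sigma>0$, all $\beta$ and all finitely supported nonzero initial data,*
$$\liminf_{t\to\infty}\frac{\ln P_\sigma(t)}{\ln t}\le\frac{2d}{2+d\sigma}.$$
*In 2-d with $\sigma\le2$, any law $P=t^{\alpha+o(1)}$ therefore has $\alpha\le2/(1+\sigma)$.*

## Derivations

The constants $c,C>0$ may depend on the realization, the packet, $j$ and the fixed exponents. They do not depend on $t$ or $g$.

### Normal modes in disordered lattices: typical frequencies

Under our assumption, almost surely the spectrum is simple and every site vector is cyclic [15]. Hence $\phi_j(x)\ne0$ for all $j$ and $x$.

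**Lemma.** *Let $\mathcal Z\subset\mathbb R^m$ have zero Lebesgue measure. Almost surely, any $m$ distinct modes $\phi_1,\dots,\phi_m$ have the following properties.*

*(i) The vectors $(\phi_1(x)^2,\dots,\phi_m(x)^2)$, $x\in\mathbb Z^d$, do not lie in a finite union of hyperplanes through the origin.*

*(ii) $(\lambda_1,\dots,\lambda_m)\notin\mathcal Z$.*

*Proof of (i).* Fix the number of hyperplanes. If (i) fails, then at every site
$$\prod_l\sum_{a=1}^mc_{la}\phi_a(x)^2=0\tag{6}$$
for some nonzero vectors $(c_{la})_a$.

Let $e$ be the first lattice unit vector. The eigenvalue equation reads
$$\phi_a(x+e)=(\epsilon_x-\lambda_a)\phi_a(x)-\sum_{|y-x|=1,\ y\ne x+e}\phi_a(y).$$
In the cube $\{1,\dots,L\}^d$ it expresses $\phi_a$ as a polynomial in the $L^d$ potentials and in $O(L^{d-1})$ parameters. The parameters are $\lambda_a$ and the values of $\phi_a$ on the layers $x_1=0,1$ and on the lateral outer boundary. We count the $c_{la}$ as parameters too.

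Consider a segment $y,y+e,\dots,y+(2m-2)e$, with potentials $\epsilon_0,\dots,\epsilon_{2m-2}$ and tip $y'=y+(2m-1)e$. The value $\phi_a(y')$ is affine in each $\epsilon_i$. Let $T$ be a subset of the $m-1$ odd indices. Then the coefficient of $\prod_{i\notin T}\epsilon_i$ in $\phi_a(y')$ is $(-\lambda_a)^{|T|}\phi_a(y)$.

To see this, expand the recursion in paths. The factor $\epsilon_i$ occurs only on the step from $y+ie$ to $y+(i+1)e$. A path that takes steps $i-1$ and $i+1$ must also take step $i$.

Consequently, the coefficient of $\prod_{i\notin T}\epsilon_i^2\prod_{i\in T}\epsilon_i$ in $\sum_ac_{la}\phi_a(y')^2$ is
$$\sum_ac_{la}\phi_a(y)^2(-2\lambda_a)^{|T|}.$$
The $\lambda_a$ are distinct and $\phi_a(y)\ne0$. By the Vandermonde determinant, these numbers cannot all vanish for $|T|=0,\dots,m-1$. So Eq. (6) at $y'$ is a nontrivial polynomial condition on the potentials of the segment.

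Take $L$ to be a multiple of $2m$, and start the segments on a grid of spacing $2m$. The value at a tip does not depend on other segments whose starting first coordinate is the same or larger. Taken in order of that coordinate, each segment therefore lowers the dimension by one. The semialgebraic set of admissible parameters and potentials has dimension at most
$$L^d+O(L^{d-1})-(L/2m)^d.$$
For large $L$ this is less than $L^d$, so its projection onto the potentials is a null set.

*Proof of (ii).* The finite-volume step is the change of variables of Aizenman and Warzel [16]. Fix distinct sites $x_1,\dots,x_m$, and let $\mu_x$ be the spectral measure of $H$ at site $x$. The signed measure
$$\Theta=\sum_\pi\operatorname{sgn}(\pi)\,\mu_{x_{\pi(1)}}\otimes\dots\otimes\mu_{x_{\pi(m)}}$$
consists of atoms of weight $\det[\phi_{j_a}(x_b)^2]$ at the points $(\lambda_{j_1},\dots,\lambda_{j_m})$.

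Define $\Theta_\Lambda$ in the same way for $H$ restricted to a cube $\Lambda$, where the spectrum is almost surely simple. The determinant is then the Jacobian of the map $(\epsilon_{x_b})_b\mapsto(\lambda_{j_a})_a$. A regular preimage of $(E_1,\dots,E_m)$ is a nonsingular solution of the $m$ equations $\det(H_\Lambda-E_a)=0$, each of degree at most $m$. By Bézout's theorem there are at most $m^m$ such solutions. The area formula gives, for open $O\subset\mathbb R^m$,
$$\mathbb E\,|\Theta_\Lambda|(O)\le(m/W)^m|O|.$$

As $\Lambda$ grows, $\Theta_\Lambda\to\Theta$ weakly. Total variation on open sets is lower semicontinuous, so Fatou's lemma gives the same bound for $\Theta$. Hence $|\Theta|(\mathcal Z)=0$ almost surely, for all choices of sites at once. By (i), any $m$ distinct modes have a nonzero determinant for some choice of sites. ∎

The map $\lambda\mapsto\omega$ preserves null sets. We may therefore use any countable family of properties that hold for Lebesgue-almost all frequencies. Two are needed.

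Take $N<\infty$ modes, labelled $1,\dots,N$. For gDNLS put $Q=N-1$ and $\xi_i=\omega_i-\omega_N$. For gKG put $Q=N$ and $\xi_i=\omega_i$. In both models,
$$(Q-1)(2-\gamma)=N+2\sigma+3.$$

The first property is that, for every $\delta>0$ and all real $s$,
$$\sum_{i=1}^Q\sin^2(\xi_is)\ge c\min\big(s^2,\ |s|^{-2/(Q-1)-\delta}\big).\tag{7}$$
This is clear for $|s\xi_Q|\le\pi/2$. Otherwise, call the left side $\eta^2$, and let $l\ne0$ be the integer nearest to $s\xi_Q/\pi$. All the numbers $l\xi_i/\xi_Q$ are then within $C\eta$ of integers. The convergence case of Khintchine's theorem gives $\eta\ge c|l|^{-1/(Q-1)-\delta/2}$ for almost every $\xi$, which proves (7).

For the second property, let $|k|=\max|k_i|$ and
$$\bar w(k)=|k|^{-2\sigma-3}\prod_{i=1}^N(1+|k_i|)^{-1}.$$
Then, for every mode $j$, no $\Delta_k$ vanishes and
$$\sum_{|\Delta_k|<1}\bar w(k)^q|\Delta_k|^{-p}<\infty\qquad\text{if }\ \frac1{2-\gamma}<q<1,\quad0\le p<1.\tag{8}$$
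Indeed, $\Delta_k$ is a nonzero linear form in the frequencies, with a coefficient of order $|k|$. On a bounded frequency domain, the integral of $|\Delta_k|^{-p}$ over $\{|\Delta_k|<1\}$ is at most $C/|k|$. The sum of $\bar w^q$ over $K\le|k|<2K$ is $O(K^{Q-q(N+2\sigma+3)})$; for gDNLS, note that the largest entry of $k$ is fixed by the others. So the sum in (8) has a finite integral, and it is finite almost everywhere.

### Heating of a normal mode: reduction to the linear flow

Let $a^0(t)$ solve Eq. (3) with $g=0$, and define
$$h_j(t)=\sum_kw_j(k)\frac{4\sin^2(\Delta_kt/2)}{\Delta_k^2}.$$
This is the mean square of
$$Y(t)=\int_0^te^{i\omega_js}F_j(a^0(s))\,ds,$$
with the harmonic $e_j$ removed if $j\in\mathcal S$.

Let $|g|\le1$. Conservation of norm or energy bounds $\|a(t)\|_2$ for all times by a random number $M_0$ that has all moments and is independent of $g$. On the ball of radius $M_0$, the map $F$ is bounded by $CM_0^{\sigma+1}$ and has Lipschitz constant $CM_0^\sigma$. Duhamel's formula gives
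$$\|a(t)-a^0(t)\|_2\le C|g|tM_0^{\sigma+1}.$$
Applying it again, for $j\notin\mathcal S$, gives $e^{i\omega_jt}a_j(t)=-igY(t)+O(g^2t^2M_0^{2\sigma+1})$. Therefore
$$\Big|\langle|a_j(t)|^2\rangle^{1/2}-|g|\,h_j(t)^{1/2}\Big|\le Cg^2t^2.\tag{9}$$

For $t\le|g|^{-b}$ with $b<2/(4-\gamma)$ we have $|g|t^2\le t^{2-1/b}$, and $2-1/b<\gamma/2$. For $t\le|g|^{-1/2}$ we have $|g|t^2\le1$. All the heating statements of Theorem 1 thus follow from the corresponding bounds on $h_j$.

To study $h_j$, put $\nu_i=\langle|q_i(0)|^2\rangle$ and
$$s_x^2=\sum_{i\in\mathcal S}\nu_i\phi_i(x)^2,\qquad U^x=\big(\sqrt{\nu_i}\,\phi_i(x)/s_x\big)_{i\in\mathcal S}.$$
Each $U^x$ is a real unit vector. The variables $Z_x=v_x/s_x$ are standard Gaussians, complex for gDNLS and real for gKG. The force is
$$F_j=\sum_x\alpha_xf(Z_x),\qquad\alpha_x=\phi_j(x)s_x^{\sigma+1},\qquad\sum_x|\alpha_x|<\infty.$$
The covariance of $Z_y$, rotated by $\theta$, with $Z_x$ is
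$$\kappa_{xy}(\theta)=\sum_iU_i^xU_i^ye^{-i\theta_i}$$
for gDNLS, and the real part of this for gKG.

We use the classical expansion for Gaussian noise passed through a power-law device [17]. It reads $f(Z)=\sum_nf_n\mathcal H_n(Z)$, where $\mathcal H_n$ is the normalized Laguerre polynomial $ZL_n^{(1)}(|Z|^2)$ or Hermite polynomial $He_{2n+1}(Z)$. If $Z$ and $Z'$ have covariance $\kappa$, then
$$\langle\mathcal H_n(Z)\overline{\mathcal H_{n'}(Z')}\rangle=\delta_{nn'}\,\kappa|\kappa|^{2n}.$$
Up to positive factors that depend only on $\sigma$,
$$f_n^2\propto\frac{[(-\sigma/2)_n]^2}{n!\,(n+1)!}\ \ \text{(gDNLS)},\qquad f_n^2\propto\frac{4^n[(-\sigma/2)_n]^2}{(2n+1)!}\ \ \text{(gKG)},\tag{10}$$
where $(\cdot)_n$ is the rising factorial. For even $\sigma$ the series terminates. Otherwise $f_n^2$ is of exact order $n^{-\sigma-3}$ for gDNLS and $n^{-\sigma-5/2}$ for gKG.

### Heating with non-even $\sigma$: lower bound

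Contributions from different sites might cancel. To control this, group the sites into classes on which $U^y=\pm U^x$, and put
$$A_x=\sum_{y:\ U^y=\pm U^x}\pm\alpha_y.$$
Then $F_j$ is the sum of $A_xf(Z_x)$ over classes. A driven mode therefore has $A_x\ne0$ for some $x$, which we now fix.

Assume first that $N<\infty$. We have
$$2(1-|\kappa_{xy}(\theta)|)=\min_\zeta\sum_i\big|e^{i(\zeta-\theta_i)}U_i^x-U_i^y\big|^2,$$
where $\zeta$ is real for gDNLS and $\zeta\in\{0,\pi\}$ for gKG. Keep only the imaginary parts, and recall that every $U_i^x$ is nonzero. This gives, *uniformly in $y$*,
$$|\kappa_{xy}(\theta)|\le\exp\Big(-c\sum_{i=1}^Q\sin^2\theta_i'\Big),\tag{11}$$
with $\theta_i'=\theta_i-\theta_N$ for gDNLS and $\theta_i'=\theta_i$ for gKG.

Along the linear flow define
$$Y_n^y=\int_0^te^{i\omega_js}\mathcal H_n(Z_y(s))\,ds,\qquad Y_n=\sum_y\alpha_yY_n^y,$$
again removing the harmonic $e_j$ if $j\in\mathcal S$. Different orders $n$ are orthogonal, so
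$$h_j(t)=\sum_nf_n^2\langle|Y_n|^2\rangle.$$
For $j\notin\mathcal S$,
$$\langle Y_n^y\overline{Y_n^x}\rangle=\int_{-t}^t(t-|s|)\,e^{i\omega_js}\,\kappa_{xy}(\omega s)\,|\kappa_{xy}(\omega s)|^{2n}\,ds.\tag{12}$$

We use only the orders $n_t\le n\le2n_t$, where $n_t=t^{2/(Q-1)+2\delta}$. By (7) and (11), for $|s|\le t$,
$$|\kappa_{xy}(\omega s)|^{2n}\le e^{-cns^2}+e^{-ct^\delta}.$$
Thus only times near $s=0$ contribute, and (12) is $O(t/\sqrt n)$ uniformly in $y$.

For $j\in\mathcal S$, removing the harmonic $e_j$ changes (12) by at most $t^2$ times the average of $|\kappa_{xy}(\theta)|^{2n}$ over all phases. By (11) this is $O(t^2n^{-Q/2})=o(t/\sqrt n)$, again uniformly in $y$.

Now substitute $s=\tau/\sqrt n$ in (12). If $U^y\ne\pm U^x$, then $|\kappa_{xy}(0)|<1$ and the integrand tends to zero for each $\tau$. If $U^y=\pm U^x$, then $\kappa_{xy}=\pm\kappa_{xx}$, and
$$|\kappa_{xx}(\omega s)|^2=1-B_0s^2+o(s^2),\qquad B_0>0.$$
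Dominated convergence, first in $\tau$ and then in $y$, yields
$$\langle Y_n\overline{Y_n^x}\rangle=\big(A_x+o(1)\big)\,t\sqrt{\frac{\pi}{B_0n}},\qquad\langle|Y_n^x|^2\rangle=\big(1+o(1)\big)\,t\sqrt{\frac{\pi}{B_0n}}.$$
These hold as $t\to\infty$, uniformly in our range of $n$. The Cauchy-Schwarz inequality gives $\langle|Y_n|^2\rangle\ge ct/\sqrt n$. With (10),
$$h_j(t)\ge ct\sum_{n_t\le n\le2n_t}\frac{f_n^2}{\sqrt n}\ge ct\times\begin{cases}n_t^{-\sigma-5/2}&\text{(gDNLS)},\\ n_t^{-\sigma-2}&\text{(gKG)}.\end{cases}$$
Since $\delta$ is arbitrary,
$$h_j(t)\ge t^{\gamma-o(1)}.\tag{13}$$

For $N=\infty$, Eq. (11) holds for any finite subset of $\mathcal S$. Taking larger and larger subsets gives (13) with $\gamma=1$.

It remains to identify driven modes. The argument above shows that $j$ is driven exactly when some $A_x\ne0$.

- For $j\in\mathcal S$, all terms of $A_x$ have the sign of $\phi_j(x)$, so $j$ is driven.
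- For finite $N$, part (i) of the Lemma shows that there are infinitely many classes. We can write $A_x=(\phi_j,G_x)$, where $G_x(y)=\pm s_y^{\sigma+1}$ on the class of $x$ and vanishes elsewhere. These vectors have disjoint supports and lie in the closed span of the driven modes. Hence infinitely many modes are driven.
- Suppose $\mathcal S$ omits finitely many modes. Two distinct sites in one class would give a nonzero vector, supported on those sites, in the span of finitely many NMs. This is impossible, because each application of $H$ extends a finite support in the direction $e$. So every class is a single site, and $A_x=\alpha_x\ne0$.

### Heating with finite $N$: upper bound and resonances

For even $\sigma$ there are finitely many harmonics, none with zero detuning. Part (c) of Theorem 1 follows in this case.

Let $\sigma$ be non-even. We claim that
$$w_j(k)\le C\bar w(k).\tag{14}$$
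Since $\sum|\alpha_x|<\infty$, the triangle inequality reduces this to a bound, uniform in $x$, on the weights $w^x(k)$ of $f(Z_x)$. These weights are the Fourier coefficients of $\sum_nf_n^2\kappa_{xx}|\kappa_{xx}|^{2n}$. They have a bounded sum, so we may assume $|k|>\sigma+2$. Only orders $n>\sigma/2$ then contribute.

For these orders, insert into (10) the Bessel integral
$$\Gamma(n-\sigma/2)^2=2^{\sigma+2-2n}\int_0^\infty\tau^{2n-\sigma-1}K_0(\tau)\,d\tau.$$
The series under the integral has terms $(\tau\kappa/2)|\tau\kappa/2|^{2n}/[n!(n+1)!]$ for gDNLS and $(\tau\kappa)^{2n+1}/(2n+1)!$ for gKG. These are exactly the terms of $e^{\tau\operatorname{Re}\kappa}$ that carry the allowed harmonics. All their Fourier coefficients are nonnegative, so sum and integral may be exchanged.

Put $p_i=(U_i^x)^2$, so that $\sum p_i=1$, and let $B_l(\tau)=e^{-\tau}I_{|l|}(\tau)$. In both models we obtain
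$$w^x(k)=C_\sigma\int_0^\infty\tau^{-\sigma-2}e^\tau K_0(\tau)\prod_{i=1}^NB_{k_i}(\tau p_i)\,d\tau.$$
Here $e^\tau K_0(\tau)\le\sqrt{\pi/(2\tau)}$. The numbers $B_l$ decrease in $|l|$ and sum to one, so $B_l\le1/(2|l|+1)$. Use this for all entries of $k$ except a largest one, $l=|k|$. For that entry, and $0<p\le1$,
$$\int_0^\infty\tau^{-\sigma-5/2}B_l(\tau p)\,d\tau=\frac{(2p)^{\sigma+3/2}\,\Gamma(\sigma+2)\,\Gamma(l-\sigma-3/2)}{\sqrt\pi\,\Gamma(l+\sigma+5/2)}\le Cl^{-2\sigma-4}.$$
This proves (14).

For $0\le r\le2$ and $t\ge1$, the definition of $h_j$ gives
$$h_j(t)\le C+4t^{2-r}\sum_{|\Delta_k|<1}w_j(k)|\Delta_k|^{-r}.\tag{15}$$
If $0<r<2-\gamma$, choose $q$ between $1/(2-\gamma)$ and $\min(1,1/r)$. By (8) with $p=rq$, the sequence $\bar w(k)|\Delta_k|^{-r}$ lies in $\ell^q\subset\ell^1$. So the sum in (15) converges.

For $N>N_c$ this gives $h_j(t)\le t^{\gamma+o(1)}$. For $N<N_c$ we may take $r=2$. Then $h_j$ is bounded and $R_j>0$, which completes part (c).

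Finally, let $N_c<N<\infty$, and suppose that a driven mode has $R_j>0$. Then $w_j(k)\le C\Delta_k^2$. Combining this with (14) gives
$$w_j(k)\le C\bar w(k)^q|\Delta_k|^{2(1-q)}.$$
By (8), the sum in (15) now converges whenever $r<3-2q$ and $1/(2-\gamma)<q<1$. For $0<\gamma<1$,
$$3-\frac2{2-\gamma}-(2-\gamma)=\frac{\gamma(1-\gamma)}{2-\gamma}>0.$$
We can therefore take $r\in(2-\gamma,2)$ in (15), which contradicts (13). Hence $R_j=0$. Together with (9), this completes the proof of Theorem 1. ∎

### Spreading with any $\sigma$: a bound at all times

To prove Theorem 2 we replace the distance from the origin by an operator that commutes with $H$. This is a first-order use of approximately conserved quantities, as in [9,10].

Let $\mathcal C(x,y)=\sum_j|\phi_j(x)\phi_j(y)|$. The hypothesis implies that almost surely
$$\mathcal C(x,y)\le C(1+|x|)^{d+1}e^{-c|x-y|}.$$
Since also $\mathcal C\le1$, the power $d+1$ can be replaced by any $\delta>0$ after changing $c$ and $C$.

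Define $X\phi_j=X_j\phi_j$ with $X_j=\sum_x|x|\phi_j(x)^2$. Let $B=X-|x|$, where $|x|$ acts by multiplication. For every $\delta\in(0,1)$,
$$|B(x,y)|\le\sum_{x'}|x'-x|\,\mathcal C(x,x')\,\mathcal C(x',y)\le C(1+|x|)^\delta e^{-c|x-y|}.\tag{16}$$

Finitely supported data keep finite exponential moments at finite times, so the following quantities are well defined. For gDNLS put $J=(\psi,X\psi)$. For gKG put
$$J=\tfrac12(\dot u,X\dot u)+\tfrac12(u,AXu)+\sum_x\frac{|x|\,|u_x|^{\sigma+2}}{\sigma+2}.$$
The equations of motion give, respectively,
$$\dot J=2\beta\operatorname{Im}(\psi,Bf(\psi)),\qquad\dot J=-(\dot u,Bf(u)).$$

Let $M=\sum_x(1+|x|)z_x$. By (16), $J$ differs by $O(M^\delta)$ from $M$ times the conserved norm or energy. By (16) and the inequalities of Young and Hölder,
$$|\dot J|\le C\sum_x(1+|x|)^\delta z_x^{1+\sigma/2}\le CM^\delta P_\sigma^{-\sigma(1-\delta)/2}.$$
Integrate this, and bound $M^\delta$ by its maximum over $[0,t]$. The result is
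$$M(t)^{1-\delta}\le C\Big(1+\int_0^tP_\sigma(s)^{-\sigma(1-\delta)/2}\,ds\Big).$$

At least half of the weight $z$ lies in the ball of radius $2M$. Hölder's inequality on that ball gives $P_\sigma\le CM^d$.

Suppose that $P_\sigma\ge t^\alpha$ for all large $t$, with $\alpha>0$. Letting $\delta\to0$ in the last two bounds gives $\alpha/d\le\max(0,1-\sigma\alpha/2)$. Hence $\alpha\le2d/(2+d\sigma)$. ∎

### Comparison with the reported exponents

This subsection is an interpretation and is not part of the proofs.

The localization volume in [5] is about $34$ modes, whereas $N_c<9$ for gKG with $\sigma<2$. Inserting $\mathcal P=1$ into the diffusion rate $g^2\mathcal P^2$ of [4] selects $\alpha=1/(1+\sigma)$ even at low density. This suggests that weak chaos is a transient for non-even $\sigma$.

The transient should be long near $\sigma=2$, since the high-order weights in (10) vanish there as $(\sigma-2)^2$. The table lists exponents reported in [5] for parameters assigned to weak chaos. Its last row gives their position between the two values in Eq. (1), with $0$ for weak and $1$ for strong chaos.

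| $\sigma$ | 0.5 | 0.7 | 1.0 | 1.3 | 1.5 |
|---|---|---|---|---|---|
| reported $\alpha$ | 0.586 | 0.494 | 0.375 | 0.300 | 0.257 |
| position | 0.52 | 0.45 | 0.25 | 0.14 | 0.05 |

The excess is positive throughout and decreases steadily towards $\sigma=2$. This agrees with the mechanism found here, which needs neither a threshold at $\sigma=1$ nor a fingered packet surface.

## Conclusion

For non-even nonlinearity powers, we have shown that an incoherent packet of more than $N_c$ modes is fully resonant at every density. It heats its exterior with the exact exponent (4), in conflict with the weak chaos heating law. Only pure point spectrum of the linear lattice is required. At strong disorder we have also bounded the growth exponent of the participation number.

The heating law is proved for Gaussian packets in the window (5), during which the transferred fraction is still small. Its onset time $t_0$ is not uniform in the packet, and the borderline case $N=N_c$ is undecided. We have not proved unlimited spreading. The asymptotic value $\alpha=1/(1+\sigma)$ in 2-d remains a conjecture, a factor of two below the bound of Theorem 2.

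## References

[1] P. W. Anderson, Phys. Rev. **109**, 1492 (1958).

[2] A. S. Pikovsky and D. L. Shepelyansky, Phys. Rev. Lett. **100**, 094101 (2008).

[3] S. Flach, D. O. Krimer and Ch. Skokos, Phys. Rev. Lett. **102**, 024101 (2009).

[4] S. Flach, Chem. Phys. **375**, 548 (2010).

[5] T. V. Laptyeva, J. D. Bodyfelt and S. Flach, *Universal subdiffusion of nonlinear waves in two dimensions with disorder*, arXiv:1203.3053.

[6] Ch. Skokos and S. Flach, *Spreading of wave packets in disordered systems with tunable nonlinearity*, arXiv:1001.5171.

[7] W.-M. Wang and Z. Zhang, J. Stat. Phys. **134**, 953 (2009).

[8] L. Mi, Y. Sun, P. Wang and J. Zhao, *Super power-law long time dynamical localization for nonlinear disordered Schrödinger equation*, arXiv:2612.26818.

[9] W. De Roeck, F. Huveneers and O. A. Prośniak, *Long persistence of localization in a disordered anharmonic chain beyond the atomic limit*, arXiv:2308.11243.

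[10] W. De Roeck, L. Giacomin, A. Hannani and F. Huveneers, *Sub-power law decay of the wave packet maximum in disordered anharmonic chains*, arXiv:2502.02344.

[11] A. V. Milovanov and A. Iomin, *Dynamical chaos in nonlinear Schrödinger models with subquadratic power nonlinearity*, arXiv:2301.10322.

[12] B. V. Chirikov, Phys. Rep. **52**, 263 (1979); see also B. V. Chirikov and V. V. Vecheslavov, J. Stat. Phys. **71**, 243 (1993).

[13] M. Aizenman and S. Molchanov, Commun. Math. Phys. **157**, 245 (1993); M. Aizenman, Rev. Math. Phys. **6**, 1163 (1994).

[14] OpenAI, *Pure-point spectrum for the two-dimensional Anderson model at every positive disorder*, preprint (2026), github.com/openai/math.

[15] B. Simon, *Cyclic vectors in the Anderson model*, Rev. Math. Phys. **6**, 1183 (1994).

[16] M. Aizenman and S. Warzel, *On the joint distribution of energy levels of random Schrödinger operators*, arXiv:0804.4231. For related eigenvalue estimates see S. Fishman, Y. Krivolapov and A. Soffer, arXiv:0809.0121, and F. Klopp, arXiv:1004.1261.

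[17] S. O. Rice, Bell Syst. Tech. J. **24**, 46 (1945); D. Middleton, Q. Appl. Math. **5**, 445 (1948).
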